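\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[linktocpage=true]{hyperref}
\allowdisplaybreaks

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bL}{\mathbb L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\iH}{{}^\imath\widetilde{\mathcal H}}
\newcommand{\iC}{{}^\imath\widetilde{\mathcal C}}
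\newcommand{\Y}{\widetilde{\mathbf Y}}
\newcommand{\V}{\mathsf V}
\newcommand{\hs}{\widehat s}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[$\imath$Hall algebras of cyclic quivers]{$\imath$Hall algebras of cyclic quivers and twisted $q$-Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu, Ruan and Wang identified the $\imath$Hall algebra of the Jordan quiver with a ring of symmetric functions, and its $\imath$Hall basis with functions built from raising and lowering operators. We extend their theorem to the cyclic quiver with any number $n$ of vertices. The whole $\imath$Hall algebra is isomorphic to a universal form of the twisted $q$-Yangian of $\mathfrak o_n$, with the indecomposable modules as the $R$-matrix generators. Every element of the $\imath$Hall basis is given by a closed formula in noncommuting raising and lowering operators. We also prove a Pieri rule with factorized coefficients and determine the center. The center splits off as a tensor factor, in which the $\imath$Hall-Littlewood functions reappear with parameter $q^{-n}$.
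\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Jordan quiver}

Fix a finite field $\Bbbk=\mathbb F_q$, and put $v=\sqrt q$ and $t=q^{-1}$. The Hall algebra of nilpotent representations of the Jordan quiver is the ring of symmetric functions, and the classes of modules correspond to Hall-Littlewood (HL) functions \cite{Mac95}. Counting extensions of $1$-periodic complexes instead of modules leads to the $\imath$Hall algebra.

Lu, Ruan and Wang \cite[Theorem C]{LRW21} proved that this $\imath$Hall algebra is a polynomial ring in variables $\theta,h_1,h_2,\dots$. They showed that the module attached to a partition $\lambda$ corresponds, up to a power of $q$, to the $\imath$HL function
\begin{equation}\label{eq:iHL}
V^\imath_\lambda(t,\theta)=\text{coefficient of $z^\lambda$ in }\ \prod_i h(z_i)\prod_{i<j}\frac{(1-z_j/z_i)(1-\theta z_iz_j)}{(1-tz_j/z_i)(1-t\theta z_iz_j)},
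\end{equation}
where $h(z)=1+\sum_{r\ge1}h_rz^r$. The monomials $z_j/z_i$ and $z_iz_j$ act here as raising and lowering operators. Chen, Lu and Ruan \cite{CLR26} recently proved a companion theorem for the root category, again for the Jordan quiver.

\subsection{Cyclic quivers}

The Jordan quiver is the case $n=1$ of the cyclic quiver $C_n$. For $n\ge2$, Schiffmann \cite{Sch00} and Hubery \cite{Hu05,Hu10} decomposed the ordinary Hall algebra of $C_n$ into its composition subalgebra and a central copy of the ring of symmetric functions. This decomposition underlies the Hall algebra approach to quantum affine $\mathfrak{gl}_n$ \cite{DDF12}.

Less is known about the $\imath$Hall algebra $\iH=\iH(\Bbbk C_n)$. Lu and Wang \cite[Theorem 9.6]{LW20} identified its composition subalgebra, which is a proper subalgebra, with the universal $\imath$quantum group of split affine $\mathfrak{sl}_n$. Lu and Ruan \cite[Introduction]{LR21} name a realization of split affine $\mathfrak{gl}_n$ among further directions; we know of no proof in the literature. On the algebraic side, Molev, Ragoucy and Sorba \cite{MRS03} defined the twisted $q$-Yangian of $\mathfrak o_n$ by a reflection equation. Kolb \cite{Ko14} and K.~Lu \cite{Lu23} related it to the Serre and Drinfeld presentations of affine $\imath$quantum groups.

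In this paper we describe the whole algebra $\iH$, together with its whole $\imath$Hall basis, for every $n$.

\subsection{The ring isomorphism}

The indecomposable modules $M_{a,b}$ are indexed by segments $[a,b)$ of $\Z$, taken modulo translation by $n$. Arbitrary modules $M(\lambda)$ are indexed by multisegments $\lambda=\{[a_1,b_1),\dots,[a_\ell,b_\ell)\}$. Put
\[
\kappa(\lambda)=\#\{(i,j)\mid a_i\not\equiv b_j \bmod n\}.
\]
The acyclic complexes span a central subalgebra $\cT=\Q(v)[K_1,\dots,K_n]$ of $\iH$.

In Section~\ref{sec:Y} we define a $\cT$-algebra $\Y_n$, with generators $s_{a,b}$ subject to a reflection equation. At $K_i=1$ it is the twisted $q$-Yangian of \cite{MRS03}. We also define raising operators $R_{ij}$ and lowering operators $L_{ij}$ on sequences of segments, and Giambelli type elements
\[
\V_\lambda=\prod_{i<j}F(L_{ij})\prod_{i<j}F(R_{ij})\; s_{a_1,b_1}\cdots s_{a_\ell,b_\ell}\in\Y_n .
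\]
Each operator $\sigma$ moves two endpoints. According as these are congruent modulo $n$ or not,
\[
F(\sigma)=\frac{1-\sigma}{1-t\sigma}\qquad\text{or}\qquad F(\sigma)=\frac{v(1-\sigma^2)}{(1+v\sigma)(1-v^{-1}\sigma)}.
\]
The operators no longer commute, and their order is fixed in Definition~\ref{def:V}.

\begin{mainthm}[Theorem~\ref{thm:iso}]\label{thmA}
For every $n\ge1$ there is an isomorphism of $\cT$-algebras $\Phi:\iH(\Bbbk C_n)\to\Y_n$ with
\[
\Phi([M_{a,b}])=v^{\lfloor (b-a)/n\rfloor}s_{a,b}\qquad(a<b).
\]
For every multisegment $\lambda$, it satisfies
\[
\Phi([M(\lambda)])=v^{\dim\End M(\lambda)-\kappa(\lambda)}\,\V_\lambda .
\]
\end{mainthm}

For $n=1$ the reflection equation says that the generators commute. With $h_r=v^{-r}s_{0,r}$ and $\theta=tK_1$ one has $\V_\lambda=v^{|\lambda|}V^\imath_\lambda(t,\theta)$, and Theorem~\ref{thmA} becomes \cite[Theorem C]{LRW21}. The theorem also holds with $v$ an indeterminate, even over $\Z[v^{\pm1}]$; see Remark~\ref{rem:generic}.

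The proofs in \cite{LRW21,CLR26} establish a Pieri rule on each side and compare the two. We instead derive both kinds of operators inside the Hall algebra. Lowering operators come from the homomorphisms out of an indecomposable module. Raising operators come from the extensions of a sufficiently long indecomposable module. The reflection equation then follows from the two-row Giambelli formula and its dual.

Three earlier ideas guide the argument: Jing's vertex operators \cite{J91}, the matrix coproduct of Faddeev, Reshetikhin and Takhtajan \cite{FRT90}, and the description of coideal subalgebras by star products due to Kolb and Yakimov \cite{KY20}.

\subsection{The $\imath$Pieri rule}

Put $u_\lambda=v^{-\dim\End M(\lambda)}[M(\lambda)]$, $\hs_{a,b}=\Phi^{-1}(s_{a,b})$ and $K_{a,c}=K_aK_{a+1}\cdots K_{c-1}$. The coefficients below are defined in \eqref{eq:phi} and \eqref{eq:psi}. Each nonzero one is an explicit power of $v$ times a product of factors $1-t^m$.

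\begin{mainthm}[Theorem~\ref{thm:Pieri}]\label{thmB}
For $a<b$ and every multisegment $\mu$,
\[
\hs_{a,b}*u_\mu=\sum_{c=a}^{b}\ \sum_{\nu,\lambda}K_{a,c}\;\varphi^{a,c}_{\mu/\nu}\;\psi^{c,b}_{\lambda/\nu}\;u_\lambda .
\]
\end{mainthm}

For $n=1$ this is the down-up horizontal rule \cite[Theorem A(I)]{LRW21}. In the ordinary Hall algebra, a formula for multiplication by semisimple modules was found by Du and Fu \cite{DF15}.

\subsection{The center}

Let $\iC$ be the $\cT$-subalgebra of $\iH$ generated by the simple modules, and let $K_\delta=K_1\cdots K_n$. Let $c_r$ be Hubery's central elements of the ordinary Hall algebra; see \eqref{eq:cr}. For a partition $\lambda$, let $Q_\lambda(c)$ be the HL function $V^\imath_\lambda(t^n,0)$ evaluated at $h_r=c_r$ with the ordinary Hall product.

\begin{mainthm}[Theorem~\ref{thm:center}]\label{thmC}
Let $n\ge2$. The center of $\iH$ is the polynomial ring $\cT[c_1,c_2,\dots]$, and
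\[
\iH\cong\iC\otimes\Q(v)[c_1,c_2,\dots].
\]
Moreover, $Q_\lambda(c)$ equals $V^\imath_\lambda(t^n,t^nK_\delta)$ evaluated at $h_r=c_r$ with the $\imath$Hall product.
\end{mainthm}

\subsection{Organization}

Section~\ref{sec:Y} is combinatorial: it introduces the elements $\V_\lambda$ and reformulates the reflection equation. Section~\ref{sec:Hall} states the facts on Hall and $\imath$Hall algebras that we use. Theorems~\ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections~\ref{sec:iso}, \ref{sec:Pieri} and \ref{sec:center}, respectively.

\section{Giambelli type elements and the reflection equation}\label{sec:Y}

In this section we define the algebra $\Y_n$ and the elements $\V_\lambda$. We then rewrite the defining relations of $\Y_n$ in terms of raising and lowering operators.

Throughout, congruences and the indices of the $K_i$ are taken modulo $n$. We put $\delta_{ab}=1$ if $a\equiv b$, and $\delta_{ab}=0$ otherwise. We write $\eta=v-v^{-1}$.

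\subsection{Raising and lowering operators}

A \emph{row} $[a,b)$ is a pair of integers, with $[a,b)$ and $[a+n,b+n)$ identified. Its \emph{length} $b-a$ may be any integer. A \emph{segment} is a row of positive length, and a \emph{multisegment} is a finite multiset of segments. A \emph{word} is a sequence of rows
\[
w=\big([a_1,b_1),\dots,[a_\ell,b_\ell)\big),\qquad r_i=b_i-a_i .
\]
It is \emph{dominant} if $r_1\ge\dots\ge r_\ell\ge0$. It is \emph{null} if $r_k+\dots+r_\ell<0$ for some $k$. Let $\cW_\ell$ be the free $\cT$-module on the words with $\ell$ rows, modulo the null words.

Let $x$ and $y$ be endpoints of two different rows of a word, and let $p$ be an integer with $x+p\equiv y$. The \emph{$p$-move} on $(x,y)$ replaces $(x,y)$ by $(x+p,y-p)$. It exchanges the residues of $x$ and $y$. The move with $1\le p\le n$ is called \emph{minimal}. For $i<j$, define
\begin{itemize}
\item $R_{ij}$ to be the minimal move on $(b_i,b_j)$;
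\item $L_{ij}$ to be the minimal move on $(a_i,b_j)$, multiplied by $K_{a_i,a_i+p}$.
\end{itemize}
These operators increase none of the sums $r_k+\dots+r_\ell$, and they decrease at least one. Hence they act on $\cW_\ell$, and they do so locally nilpotently.

Let $\sigma$ be one of these operators, acting on the endpoints $(x,y)$. We regard $\epsilon=\delta_{xy}$ as a diagonal operator on $\cW_\ell$. It commutes with $\sigma$. Put
\begin{equation}\label{eq:F}
F(\sigma)=\frac{1-\sigma}{1-t\sigma}\quad\text{where }\epsilon=1,\qquad
F(\sigma)=\frac{v(1-\sigma^2)}{(1+v\sigma)(1-v^{-1}\sigma)}\quad\text{where }\epsilon=0 .
\end{equation}

Let $\sigma_p$ be the $p$-move on $(x,y)$, multiplied by $K_{x,x+p}$ if $\sigma$ is a lowering operator. We let $\sigma_p$ act as zero when $x+p\not\equiv y$. The operator $Z_\sigma=\sigma^{2-\epsilon}$ replaces $(x,y)$ by $(x+n,y-n)$, with a factor $K_\delta$ in the lowering case. Put
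\begin{equation}\label{eq:X}
X^\pm(\sigma)=v^{\pm\epsilon}\pm\eta\sum_{p\ge1}\sigma_p=v^{\pm\epsilon}\pm\frac{\eta\,\sigma}{1-Z_\sigma}.
\end{equation}
Checking the cases $\epsilon=1$ and $\epsilon=0$ separately gives
\begin{equation}\label{eq:XF}
X^+(\sigma)=vF(\sigma)^{-1},\qquad X^-(\sigma)=\frac{(1-tZ_\sigma)(1-qZ_\sigma)}{v(1-Z_\sigma)^2}\,F(\sigma).
\end{equation}

\subsection{A Giambelli type formula}

Call a family $(s_{a,b})_{a,b\in\Z}$ in a $\cT$-algebra \emph{admissible} if
\[
s_{a+n,b+n}=s_{a,b},\qquad s_{a,a}=1,\qquad s_{a,b}=0\quad(b<a).
\]
Such a family defines a $\cT$-linear map $s$ on $\cW_\ell$ by $s(w)=s_{a_1,b_1}\cdots s_{a_\ell,b_\ell}$. It also defines a matrix
\[
S(z)=\sum_{i,j=1}^n\ \sum_{r\ge0}s_{j,\,i+rn}\,z^r\,E_{ij},
\]
where the $E_{ij}$ are the matrix units. Write $S_1=S\otimes1$ and $S_2=1\otimes S$. With all indices running from $1$ to $n$, put
\begin{align*}
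\mathbf R(z_1,z_2)&=(z_1-z_2)\sum_{i,k}v^{-\delta_{ik}}E_{ii}\otimes E_{kk}-\eta z_1\sum_{i<k}E_{ik}\otimes E_{ki}-\eta z_2\sum_{i\ge k}E_{ik}\otimes E_{ki},\\
\mathbf R'(z)&=(1-K_\delta z)\sum_{j,k}v^{-\delta_{jk}}E_{jj}\otimes E_{kk}-\eta\sum_{j<k}K_{j,k}E_{kj}\otimes E_{kj}-\eta z\sum_{j\ge k}K_{j,k+n}E_{kj}\otimes E_{kj}.
\end{align*}

\begin{definition}\label{def:Y}
The \emph{universal twisted $q$-Yangian} $\Y_n$ is the $\cT$-algebra generated by an admissible family $(s_{a,b})$ subject to the reflection equation
\begin{equation}\label{eq:RE}
\mathbf R(z_1,z_2)\,S_1(z_1)\,\mathbf R'(z_1z_2)\,S_2(z_2)=S_2(z_2)\,\mathbf R'(z_1z_2)\,S_1(z_1)\,\mathbf R(z_1,z_2).
\end{equation}
\end{definition}

Setting every $K_i=1$ gives the presentation of the twisted $q$-Yangian of $\mathfrak o_n$ in \cite[\S3]{MRS03}. The quantum parameter there is our $v^{-1}$, and the spectral parameters are $z_1^{-1}$ and $z_2^{-1}$.

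\begin{definition}\label{def:V}
For $1\le i<\ell$, define operators on $\cW_\ell$ by
\[
\bR_i=F(R_{i,i+1})F(R_{i,i+2})\cdots F(R_{i\ell}),\qquad \bL_i=F(L_{i,i+1})F(L_{i,i+2})\cdots F(L_{i\ell}).
\]
For a word $w$ with $\ell$ rows, put
\[
\V_w=s\big(\bL_{\ell-1}\cdots\bL_2\bL_1\;\bR_1\bR_2\cdots\bR_{\ell-1}\,w\big)\in\Y_n .
\]
For a multisegment $\lambda$, put $\V_\lambda=\V_w$, where $w$ lists the segments of $\lambda$ by weakly decreasing length.
\end{definition}

Theorem~\ref{thm:iso} will show that $\V_\lambda$ does not depend on the order chosen among segments of equal length. For example, if $n=2$ and $\lambda=\{[1,3),[1,2)\}$, then
\[
\V_\lambda=v^2s_{1,3}s_{1,2}-v\eta\,s_{1,4}-v^2\eta K_1s_{2,3}.
\]

\subsection{Two-row words}

Let $\ell=2$, and write $R=R_{12}$ and $L=L_{12}$. Let $R'$ be the minimal move on $(a_2,a_1)$. Like $R$, it lengthens the first row and shortens the second, and \eqref{eq:F}--\eqref{eq:XF} apply to it. Let $w^{\op}$ be the word $w$ with its rows exchanged. Given an admissible family, put
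\[
\chi(w)=s(F(L)w),\qquad \chi^{\op}(w)=\chi(w^{\op}).
\]
Since $L$ shortens both rows, $\chi$ and $\chi^{\op}$ vanish on every word with a row of negative length. So both are defined on $\cW_2$.

\begin{lemma}\label{lem:RE}
For an admissible family, consider the identity
\begin{equation}\label{eq:two}
\chi\big(F(R)w\big)=\chi^{\op}\big(F(R')w\big).
\end{equation}
The following are equivalent:
\begin{enumerate}
\item the reflection equation \eqref{eq:RE} holds;
\item the identity \eqref{eq:two} holds for all two-row words $w$;
\item the identity \eqref{eq:two} holds for all dominant two-row words $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $R$ and $R'$ commute. Since rows are taken up to translation, $Z:=Z_R=Z_{R'}$. The operator $\zeta:=Z_L$ commutes with $R$, with $R'$ and with $w\mapsto w^{\op}$. In (2) we may replace $w$ by its image under any invertible power series in $Z$ and $\zeta$. By \eqref{eq:XF}, (2) is therefore equivalent to
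\begin{equation}\label{eq:minus}
\chi\big(X^-(R)w\big)=\chi^{\op}\big(X^-(R')w\big)
\end{equation}
for all $w$. For the same reason it is equivalent to
\begin{equation}\label{eq:poly}
\widetilde\chi\big((1-Z)X^-(R)w\big)=\widetilde\chi^{\op}\big((1-Z)X^-(R')w\big)
\end{equation}
for all $w$, where $\widetilde\chi(w)=s\big((1-\zeta)X^-(L)w\big)$ and $\widetilde\chi^{\op}(w)=\widetilde\chi(w^{\op})$.

\smallskip
(1)$\Leftrightarrow$(2). For $1\le i,j,k,l\le n$, put
\[
W_{ij,kl}=\sum_{r,r'\in\Z}\big([j,i+rn),[l,k+r'n)\big)\,z_1^rz_2^{r'},\qquad \mathbf W=\sum W_{ij,kl}\,E_{ij}\otimes E_{kl}.
\]
Every two-row word occurs exactly once in $\mathbf W$. The definitions give $Z\mathbf W=(z_2/z_1)\mathbf W$, $\zeta\mathbf W=K_\delta z_1z_2\mathbf W$, and
\begin{align*}
RW_{ij,kl}&=W_{kj,il}\quad(i<k), & RW_{ij,kl}&=(z_2/z_1)\,W_{kj,il}\quad(i\ge k),\\
R'W_{ij,kl}&=W_{il,kj}\quad(l<j), & R'W_{ij,kl}&=(z_2/z_1)\,W_{il,kj}\quad(l\ge j),\\
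LW_{ij,kl}&=K_{j,k}W_{ik,jl}\quad(j<k), & LW_{ij,kl}&=z_1z_2K_{j,k+n}W_{ik,jl}\quad(j\ge k).
\end{align*}
Now $(1-Z_\sigma)X^-(\sigma)=v^{-\epsilon}(1-Z_\sigma)-\eta\sigma$. It follows that
\[
z_1(1-Z)X^-(R)\mathbf W=\mathbf R(z_1,z_2)\mathbf W,\qquad z_1(1-Z)X^-(R')\mathbf W=\mathbf W\,\mathbf R(z_1,z_2),
\]
and that $\widetilde\chi(\mathbf W)=S_1(z_1)\mathbf R'(z_1z_2)S_2(z_2)$. The matrix $\mathbf R'$ is symmetric in its two tensor factors, so $\widetilde\chi^{\op}(\mathbf W)=S_2(z_2)\mathbf R'(z_1z_2)S_1(z_1)$. Thus \eqref{eq:RE} is the generating series of the identities \eqref{eq:poly}.

\smallskip
(3)$\Rightarrow$(2). The span of the dominant words in $\cW_2$ is stable under $R$ and $R'$. So \eqref{eq:minus} holds for all $w$ with $r_1\ge r_2$. For such $w$ we may also apply \eqref{eq:two} to $X^+(R)X^+(R')w$, which gives
\[
\chi\big(X^+(R')w\big)=\chi^{\op}\big(X^+(R)w\big).
\]
Now suppose $r_1<r_2$, and apply this identity to $w^{\op}$. Exchanging the rows turns a $p$-move into a $(-p)$-move, so we obtain
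\begin{equation}\label{eq:neg}
v^{\delta_{a_1a_2}}\chi^{\op}(w)+\eta\sum_{p\le-1}\chi^{\op}(R'_pw)=v^{\delta_{b_1b_2}}\chi(w)+\eta\sum_{p\le-1}\chi(R_pw).
\end{equation}
On the other hand,
\begin{equation}\label{eq:all}
\sum_{p\in\Z}\chi^{\op}(R'_pw)=\sum_{p\in\Z}\chi(R_pw).
\end{equation}
Indeed, each side is the finite sum of $\chi$ over the words of total length $r_1+r_2$ whose four endpoints are congruent to $a_1,b_2,a_2,b_1$, in this order. Subtract $\eta$ times \eqref{eq:all} from \eqref{eq:neg}. Since $\sigma_0=\epsilon$ and $v^\epsilon-\eta\epsilon=v^{-\epsilon}$, the result is \eqref{eq:minus} for $w$. Hence (2) holds. The converse implication is trivial.
\end{proof}

By Lemma~\ref{lem:RE}, the algebra $\Y_n$ is graded by $\deg s_{a,b}=b-a$ and $\deg K_i=2$.

\begin{corollary}\label{cor:span}
For each multisegment $\lambda$, choose a word $w_\lambda$ listing its segments. Then the monomials $s(w_\lambda)$ span $\Y_n$ over $\cT$.
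\end{corollary}

\begin{proof}
Let $r_1\ge r_2\ge1$. By \eqref{eq:two}, the products $s_{a_1,b_1}s_{a_2,b_2}$ and $s_{a_2,b_2}s_{a_1,b_1}$ agree up to a power of $v$, modulo monomials of two kinds. Those of the first kind have smaller total length. Those of the second kind have factors of lengths $r_1+p$ and $r_2-p$ with $p\ge1$, so their sum of squares of lengths is larger. For fixed total length this sum of squares is bounded. We can therefore reorder any monomial, by induction on the total length and descending induction on the sum of squares.
\end{proof}

\section{Generalities on Hall and $\imath$Hall algebras}\label{sec:Hall}

In this section we fix our conventions and state the known results on which the proofs rest.

\subsection{Nilpotent representations}

The quiver $C_n$ has vertex set $\Z/n$ and arrows $i\to i+1$. A \emph{module} is a finite-dimensional nilpotent representation of $C_n$ over $\Bbbk$. For $a\le b$, the module $M_{a,b}$ has a basis $e_a,\dots,e_{b-1}$. The vector $e_j$ lies at the vertex $j$, and the arrow sends it to $e_{j+1}$, where $e_b=0$. Every module is isomorphic to $M(\lambda)=\bigoplus_{[a,b)\in\lambda}M_{a,b}$ for a unique multisegment $\lambda$. The simple modules are the $M_{i,i+1}$.

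Write $\hom(A,B)=\dim\Hom(A,B)$ and $\en B=\hom(B,B)$. Let $\dim_aB$ be the dimension of $B$ at the vertex $a$, and put $\wt_aB=\dim_aB-\dim_{a-1}B$. Let $\langle\cdot,\cdot\rangle$ be the Euler form, and $(\cdot,\cdot)$ its symmetrization. Then
\begin{equation}\label{eq:Euler}
\begin{gathered}
\langle M_{a,b},B\rangle=\dim_aB-\dim_bB,\qquad \langle B,M_{a,b}\rangle=\dim_{b-1}B-\dim_{a-1}B,\\
(M_{a,b},B)=\wt_aB-\wt_bB,\qquad \wt_xM_{a,b}=\delta_{xa}-\delta_{xb},\\
\en M_{a,b}=\dim_aM_{a,b}=\dim_{b-1}M_{a,b}=\lceil (b-a)/n\rceil .
\end{gathered}
\end{equation}
The dimension vector $\delta=(1,\dots,1)$ satisfies $\langle\delta,\cdot\rangle=\langle\cdot,\delta\rangle=0$.

\subsection{Hall algebras}

The Hall algebra $\cH$ is the $\Q(v)$-space on the isomorphism classes of modules. Its product, coproduct and bilinear form are
\begin{gather*}
[A]\cdot[B]=v^{\langle A,B\rangle}\sum_{[E]}\frac{|\Ext^1(A,B)_E|}{|\Hom(A,B)|}[E],\qquad
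\Delta[B]=\sum_{U\subseteq B}v^{\langle B/U,U\rangle}[B/U]\otimes[U],\\
\{[A],[B]\}=\text{the number of isomorphisms }A\to B .
\end{gather*}
The form is positive definite, and $\{f\cdot h,g\}=\{f\otimes h,\Delta g\}$. Write $\Delta f=\sum f_{(1)}\otimes f_{(2)}$ with homogeneous factors. Green's theorem \cite{Gr95,Sch06} states that
\begin{equation}\label{eq:Green}
\Delta(f\cdot h)=\sum v^{(f_{(2)},h_{(1)})}\,f_{(1)}\cdot h_{(1)}\otimes f_{(2)}\cdot h_{(2)} .
\end{equation}
We write $v^{\wt_a}$ for the automorphism $[B]\mapsto v^{\wt_aB}[B]$ of $\cH$.

Put $u_B=v^{-\en B}[B]$ and $u_\lambda=u_{M(\lambda)}$. Put $u_{a,b}=u_{M_{a,b}}$ for $a\le b$, and $u_{a,b}=0$ for $b<a$. Then
\[
\beta_\lambda:=\{u_\lambda,u_\lambda\}=\prod_m(1-t)(1-t^2)\cdots(1-t^m),
\]
where $m$ runs over the multiplicities of the distinct segments of $\lambda$. By \eqref{eq:Euler} we have $\langle M_{a,c},M_{c,b}\rangle=\en M_{a,b}-\en M_{a,c}-\en M_{c,b}$. Therefore
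\begin{equation}\label{eq:Delta}
\Delta u_{a,b}=\sum_{a\le c\le b}u_{a,c}\otimes u_{c,b}.
\end{equation}

Let $[a,b)^\vee=[-b,-a)$, and apply $\vee$ to words and multisegments row by row. Linear duality, followed by the relabelling $i\mapsto-1-i$ of the vertices, gives an anti-automorphism $\omega$ of $\cH$. It preserves the form, and $\omega(u_\lambda)=u_{\lambda^\vee}$.

\subsection{$\imath$Hall algebras}

We use the semi-derived Hall algebra of $1$-periodic complexes of modules, with its product $*$ twisted by the Euler form \cite{LW20,LRW20,LR21}. The acyclic complex $B\oplus B$ attached to a module $B$ has the central class $K_B=\prod_iK_i^{\dim_iB}$. The classes of modules, regarded as complexes with zero differential, form a basis over $\Q(v)[K_1^{\pm1},\dots,K_n^{\pm1}]$.

As in \cite{LRW21}, we do not invert the $K_i$. Thus $\iH$ is the $\cT$-span of these classes, and $\iH=\cT\otimes\cH$ as a $\cT$-module. Operators on $\cH$ are extended $\cT$-linearly. By \cite[Proposition 3.10]{LW20}, the product is
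\begin{equation}\label{eq:star}
[A]*[B]=\sum_{f\in\Hom(A,B)}v^{\langle\ker f,\,\coker f\rangle-\langle A,B\rangle}\,K_{\im f}\;[\ker f]\cdot[\coker f].
\end{equation}
Nothing else about complexes is used below. The algebra $\iH$ is graded by $\deg[B]=\dim B$ and $\deg K_i=2$. Its quotient by the $K_i$ is $\cH$.

\section{$\imath$Hall algebra of the cyclic quiver}\label{sec:iso}

In this section we prove Theorem~\ref{thmA}. We work with the admissible family
\[
\hs_{a,b}=v^{1-\delta_{ab}}u_{a,b}
\]
in $\iH$. Thus $\hs_{a,b}=v^{-\lfloor(b-a)/n\rfloor}[M_{a,b}]$ for $a\le b$, and $\hs(w)=\hs_{a_1,b_1}*\dots*\hs_{a_\ell,b_\ell}$.

\subsection{Skewing operators}

For $x\le y$, define
\begin{equation}\label{eq:D}
D_{x,y}[B]=\sum_{g:M_{x,y}\hookrightarrow B}v^{\dim_{y-1}\coker g-\dim_xB}\,[\coker g],
\end{equation}
where the sum is over injective homomorphisms. For $x>y$, put $D_{x,y}=0$. Note that $D_{x,x}=v^{-\wt_x}$. For all $a,b\in\Z$, define
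\[
T_{a,b}f=v^{\wt_a}(u_{a,b}\cdot f),\qquad \ev(w)=T_{a_1,b_1}\cdots T_{a_\ell,b_\ell}1 .
\]

\begin{lemma}\label{lem:D}
The operator $v^{\wt_x}D_{x,y}$ is adjoint to $f\mapsto f\cdot u_{x,y}$. Moreover,
\begin{equation}\label{eq:DT}
D_{x,y}T_{a,b}=v^{1-\delta_{ya}}\sum_{p\ge0}G(x,b;p)\,T_{a,b-p}\,D_{x+p,y},
\end{equation}
where $G(x,b;0)=v^{\delta_{xb}-1}$, and $G(x,b;p)=(1-t)\delta_{x+p,b}$ for $p\ge1$.
\end{lemma}

\begin{proof}
The adjoint in question is $\partial_{x,y}f=\sum f_{(1)}\{f_{(2)},u_{x,y}\}$. It sends $[B]$ to
\[
\sum_{g:M_{x,y}\hookrightarrow B}v^{\langle N,M_{x,y}\rangle-\en M_{x,y}}[N],\qquad N=\coker g .
\]
By \eqref{eq:Euler}, the exponent equals $\wt_xN+\dim_{y-1}N-\dim_xB$. This proves the first claim.

By \eqref{eq:Green} and \eqref{eq:Delta}, we have $\partial_{x,y}(f\cdot h)=\sum_c\partial_{x,c}f\cdot v^{\wt_x-\wt_c}\partial_{c,y}h$. Equivalently,
\[
D_{x,y}(f\cdot h)=\sum_{x\le c\le y}D_{x,c}f\cdot D_{c,y}h .
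\]
For $p\ge1$, \eqref{eq:Delta} gives $\partial_{x,x+p}u_{a,b}=(1-t)\delta_{x+p,b}\,u_{a,b-p}$. Hence, for all $p\ge0$,
\[
D_{x,x+p}u_{a,b}=v^{1-\delta_{xa}}G(x,b;p)\,u_{a,b-p}.
\]
Finally, $D_{x,y}v^{\wt_a}=v^{\delta_{xa}-\delta_{ya}}v^{\wt_a}D_{x,y}$. These three formulas give \eqref{eq:DT}.
\end{proof}

For a word $w$ with $\ell$ rows, let $w'$ be the word with the first row deleted. Iterating \eqref{eq:DT}, and using $D_{x,y}1=0$ for $x\ne y$, we find
\begin{equation}\label{eq:iter}
D_{x,y}\ev(w')=v^{\#\{j>1\mid a_j\not\equiv y\}}\sum\ \prod_{j=2}^{\ell}G(x_{j-1},b_j;p_j)\;\ev\big([a_2,b_2-p_2),\dots,[a_\ell,b_\ell-p_\ell)\big).
\end{equation}
Here $x_j=x+p_2+\dots+p_j$, and the sum is over $p_2,\dots,p_\ell\ge0$ with $x_\ell=y$.

By \eqref{eq:X} and \eqref{eq:XF}, the numbers $G$ are the matrix coefficients of $F(\sigma)^{-1}$. So for $x=b_1$, the sum in \eqref{eq:iter} lists those terms of
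\[
\bR_1^{-1}w=F(R_{1\ell})^{-1}\cdots F(R_{12})^{-1}w
\]
whose first row is $[a_1,y)$. For $x=a_1$, it lists those terms of $\bL_1^{-1}w$ whose first row is $[y,b_1)$, without their common factor $K_{a_1,y}$.

\subsection{Homomorphisms and lowering operators}

\begin{lemma}\label{lem:down}
For all $a,b\in\Z$ and $f\in\iH$, we have $\hs_{a,b}*f=\sum_{c\ge a}K_{a,c}\,T_{c,b}D_{a,c}f$.
\end{lemma}

\begin{proof}
Both sides vanish if $b<a$, so let $a\le b$. A homomorphism $M_{a,b}\to B$ has kernel $M_{c,b}$ for a unique $c$ with $a\le c\le b$. It then amounts to an injection $g:M_{a,c}\to B$. Let $N=\coker g$. By \eqref{eq:star}, its contribution to $\hs_{a,b}*[B]$ is $v^eK_{a,c}\,u_{c,b}\cdot[N]$, where
\begin{align*}
e&=1-\delta_{ab}+\en M_{c,b}-\en M_{a,b}+\langle M_{c,b},N\rangle-\langle M_{a,b},B\rangle\\
&=1-\delta_{ab}-\dim_{b-1}M_{a,c}+\dim_bM_{a,c}+\dim_cN-\dim_aB\\
&=(1-\delta_{cb}+\wt_cN)+(\dim_{c-1}N-\dim_aB).
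\end{align*}
The first bracket is the exponent in $T_{c,b}$, and the second is the exponent in $D_{a,c}$.
\end{proof}

Let $\Gamma$ be the operator which multiplies a word by $v^{\#\{i<j\mid a_i\not\equiv a_j\}}$.

\begin{proposition}\label{prop:lower}
For every word $w$, we have $\hs(\bL_{\ell-1}\cdots\bL_1w)=\ev(\Gamma w)$.
\end{proposition}

\begin{proof}
We prove the equivalent formula $\hs(w)=\ev(\Gamma\,\bL_1^{-1}\cdots\bL_{\ell-1}^{-1}w)$ by induction on $\ell$. The case $\ell=1$ is the equality $T_{a,b}1=\hs_{a,b}$.

Write $\Gamma=\Gamma_1\Gamma'$, where $\Gamma_1$ accounts for the pairs $(i,j)$ with $i=1$. Lemma~\ref{lem:down} and \eqref{eq:iter} give
\[
\hs_{a_1,b_1}*\ev(w')=\ev(\Gamma_1\bL_1^{-1}w).
\]
With the induction hypothesis, this yields $\hs(w)=\ev(\Gamma_1\bL_1^{-1}\,\Gamma'\,\bL_2^{-1}\cdots\bL_{\ell-1}^{-1}w)$. The operator $\bL_1$ does not change $a_2,\dots,a_\ell$, so it commutes with $\Gamma'$.
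\end{proof}

\subsection{Extensions and raising operators}

Let $\mathfrak r$ be the arrow ideal of $\Bbbk C_n$. For $r\ge0$, let $\cH_{\le r}$ be the span of the classes $[B]$ with $\mathfrak r^rB=0$. For $a\le c$, define an operator $A_{a,c}$ by
\[
A_{a,c}\,u_N=v^{\wt_a}u_{M_{a,c}\oplus N}.
\]

\begin{lemma}\label{lem:up}
If $a\le b$, then $T_{a,b}=\sum_{c\ge b}A_{a,c}D_{b,c}$ on $\cH_{\le b-a}$.
\end{lemma}

\begin{proof}
Let $\mathfrak r^{b-a}B=0$, and choose $d\gg b$. Every extension of $M_{a,b}$ by $B$ is a module over $\Bbbk C_n/\mathfrak r^{d-a}$. Over this algebra, the middle term of
\[
0\longrightarrow M_{b,d}\longrightarrow M_{a,d}\longrightarrow M_{a,b}\longrightarrow0
\]
is projective. Every map $M_{a,d}\to B$ vanishes on $M_{b,d}$. Hence $\hom(M_{a,b},B)=\dim_aB$, and pushout gives a bijection $\Hom(M_{b,d},B)\to\Ext^1(M_{a,b},B)$.

A map $M_{b,d}\to B$ amounts to an injection $g:M_{b,c}\to B$ for a unique $c\ge b$. Let $N=\coker g$, and let $E$ be the pushout. The image of $M_{a,d}$ in $E$ is isomorphic to $M_{a,c}$, and the quotient of $E$ by this image is $N$. Since $E$ is the sum of this image and $B$, it is killed by $\mathfrak r^{c-a}$. Over $\Bbbk C_n/\mathfrak r^{c-a}$, the module $M_{a,c}$ is both projective and injective. Therefore
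\[
E\cong M_{a,c}\oplus N,\qquad \hom(M_{a,c},N)=\dim_aN,\qquad \hom(N,M_{a,c})=\dim_{c-1}N .
\]
By \eqref{eq:Euler}, it follows that $\en E-\en M_{a,b}=\en N+\dim_{c-1}N+\dim_aB$. Consequently,
\[
u_{a,b}\cdot[B]=v^{-\en M_{a,b}-\dim_aB-\dim_bB}\sum_{c,g}[E]=\sum_{c,g}v^{\dim_{c-1}N-\dim_bB}\,v^{\en N}u_{M_{a,c}\oplus N}.
\]
Now apply $v^{\wt_a}$ and compare with \eqref{eq:D}.
\end{proof}

For a dominant word $w$, let $u_w=u_{\bigoplus_iM_{a_i,b_i}}$ and $\kappa(w)=\#\{(i,j)\mid a_i\not\equiv b_j\}$. Rows of length zero are allowed.

\begin{proposition}\label{prop:Giambelli}
For every dominant word $w$, we have
\[
\hs\big(\bL_{\ell-1}\cdots\bL_1\,\bR_1\cdots\bR_{\ell-1}\,w\big)=v^{\kappa(w)}u_w .
\]
\end{proposition}

\begin{proof}
We introduce analogues of Jing's operators \cite{J91}. The operator $D_{b,b}$ is invertible, and $D_{b,c}$ lowers the degree when $c>b$. By induction on the degree of the argument, there are unique operators $H_{a,b}$ on $\cH$ such that
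\[
T_{a,b}=\sum_{c\ge b}H_{a,c}D_{b,c}\qquad\text{for all }a,b\in\Z .
\]
The operator $H_{a,b}$ has degree $b-a$ and depends only on the row $[a,b)$. Each $\cH_{\le r}$ is stable under the $D_{b,c}$. So Lemma~\ref{lem:up} and the same induction show that $H_{a,b}=A_{a,b}$ on $\cH_{\le b-a}$. For dominant $w$, this gives
\begin{equation}\label{eq:H}
H_{a_1,b_1}\cdots H_{a_\ell,b_\ell}1=v^{\sum_{i\le j}(\delta_{a_ia_j}-\delta_{a_ib_j})}\,u_w .
\end{equation}

For an arbitrary word $w$, put $\ev'(w)=v^{\#\{j>1\mid a_j\not\equiv b_1\}}H_{a_1,b_1}\ev(w')$. This vanishes on a null word, because either $w'$ is null or the total degree is negative. By \eqref{eq:iter},
\[
\ev(w)=\sum_{c\ge b_1}H_{a_1,c}D_{b_1,c}\ev(w')=\ev'(\bR_1^{-1}w).
\]
Thus $\ev\circ\,\bR_1=\ev'$ on $\cW_\ell$. The operators $\bR_2,\dots,\bR_{\ell-1}$ change neither the first row nor any $a_j$. By induction on $\ell$, we obtain
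\begin{equation}\label{eq:R}
\ev(\bR_1\cdots\bR_{\ell-1}w)=v^{\sum_{i<j}(1-\delta_{a_jb_i})}H_{a_1,b_1}\cdots H_{a_\ell,b_\ell}1 .
\end{equation}

The operator $\Gamma$ commutes with the raising operators. By Proposition~\ref{prop:lower}, \eqref{eq:R} and \eqref{eq:H}, the left side of the asserted formula is $v^eu_w$, where
\[
e=\sum_{i<j}(1-\delta_{a_ia_j})+\sum_{i<j}(1-\delta_{a_jb_i})+\sum_{i\le j}(\delta_{a_ia_j}-\delta_{a_ib_j})=\sum_{i,j}(1-\delta_{a_ib_j})=\kappa(w).\qedhere
\]
\end{proof}

\subsection{$\imath$Hall algebra and the algebra $\Y_n$}

\begin{theorem}\label{thm:iso}
The assignment $s_{a,b}\mapsto\hs_{a,b}$ defines an isomorphism of $\cT$-algebras $\Psi:\Y_n\to\iH$. It sends $\V_\lambda$ to $v^{\kappa(\lambda)}u_\lambda$ for every multisegment $\lambda$.
\end{theorem}

\begin{proof}
We check condition (3) of Lemma~\ref{lem:RE} for the family $(\hs_{a,b})$. By Proposition~\ref{prop:lower}, every two-row word $w$ satisfies
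\[
\chi(w)=\ev(\Gamma w)=v^{1-\delta_{a_1b_2}}\;\hs_{a_1,b_1}\cdot\hs_{a_2,b_2}.
\]
Hence $\chi^{\op}(w)=\omega(\chi(w^\vee))$. Moreover, $(R'w)^\vee=R(w^\vee)$. For dominant $w$, Proposition~\ref{prop:Giambelli} applies to both $w^\vee$ and $w$, and gives
\[
\chi^{\op}\big(F(R')w\big)=\omega\big(\chi(F(R)w^\vee)\big)=\omega\big(v^{\kappa(w^\vee)}u_{w^\vee}\big)=v^{\kappa(w)}u_w=\chi\big(F(R)w\big).
\]
So the reflection equation holds in $\iH$, and $\Psi$ is a graded homomorphism.

Proposition~\ref{prop:Giambelli} shows that $\Psi(\V_\lambda)=v^{\kappa(\lambda)}u_\lambda$. In particular, $\Psi$ is surjective. By Corollary~\ref{cor:span}, the dimension of $\Y_n$ in each degree is at most the finite dimension of $\iH$ in that degree. Hence $\Psi$ is bijective.
\end{proof}

Theorem~\ref{thmA} follows with $\Phi=\Psi^{-1}$.

\section{The $\imath$Pieri rule}\label{sec:Pieri}

In this section we compute the matrices of $D_{x,y}$ and $T_{a,b}$ in the basis $\{u_\lambda\}$. Together with Lemma~\ref{lem:down}, they give Theorem~\ref{thmB}.

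\subsection{Horizontal strips}

For integers $c<d$, let $m_\mu(c,d)$ be the multiplicity of the segment $[c,d)$ in the multisegment $\mu$. For a set $I$ of such pairs, let $m_\mu(I)=\sum_{(c,d)\in I}m_\mu(c,d)$. Pairs in $I$ are not identified with their translates.

Let $x\le y$. An \emph{$(x,y)$-chain} in $\mu$ is a sequence of $k\ge0$ pairs $(a_i,b_i)$ with $m_\mu(a_i,b_i)>0$ and
\[
a_1<\dots<a_k\le x=b_{k+1}<b_k<\dots<b_1=y .
\]
Thus $k=0$ exactly when $x=y$. Let $\nu$ be obtained from $\mu$ by replacing one copy of each $[a_i,b_i)$ by $[a_i,b_{i+1})$, and discarding a row of length zero. The $2k$ rows involved have distinct lengths. Hence $\mu,\nu,x,y$ determine the chain.

Let $[p_r,p_r+r)$, for $r\ge0$, be the increasing sequence of intervals of $\Z$ which passes through
\[
[x,x)\subseteq[a_k,b_{k+1})\subset[a_k,b_k)\subset[a_{k-1},b_k)\subset\dots\subset[a_1,b_1)
\]
and afterwards grows only to the left. We call it the \emph{path} of the chain. Define
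\begin{equation}\label{eq:phi}
\varphi^{x,y}_{\mu/\nu}=v^{\sum_{r\ge1}\left(m_\mu(p_r,\,p_r+r)-m_\mu(x,\,x+r)\right)}\prod_{i=1}^k\big(1-t^{m_\mu(a_i,b_i)}\big).
\end{equation}
If $\nu$ does not arise from an $(x,y)$-chain in $\mu$, put $\varphi^{x,y}_{\mu/\nu}=0$. Define also
\begin{equation}\label{eq:psi}
\psi^{x,y}_{\lambda/\nu}=v^{\wt_xM(\lambda)-\wt_yM(\nu)}\;\frac{\beta_\nu}{\beta_\lambda}\;\varphi^{-y,-x}_{\lambda^\vee/\nu^\vee}.
\end{equation}
When it is nonzero, $\psi^{x,y}_{\lambda/\nu}$ is a power of $v$ times $\prod(1-t^m)$. Here $m$ runs over the multiplicities in $\nu$ of the segments which occur more often in $\nu$ than in $\lambda$.

For $n=1$, chains correspond to horizontal strips and the exponents of $v$ vanish. We then recover the polynomials $\varphi_{\mu/\nu}(t)$ and $\psi_{\lambda/\nu}(t)$ of \cite[III.5]{Mac95}.

\subsection{Counting embeddings}

We sort the vectors of a module by order ideals, as Dutta and Prasad \cite{DP11} did for finite abelian groups.

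\begin{proposition}\label{prop:skew}
For $x\le y$ and every multisegment $\mu$, we have $D_{x,y}u_\mu=\sum_\nu\varphi^{x,y}_{\mu/\nu}u_\nu$.
\end{proposition}

\begin{proof}
Let $B=M(\mu)$. Order the set $\Omega=\{(c,d)\mid c\le x<d\}$ componentwise. The space of $B$ at the vertex $x$ is $\bigoplus_{(c,d)\in\Omega}U_{c,d}$, where $U_{c,d}$ is spanned by the vectors $e_x$ of the $m_\mu(c,d)$ summands $M_{c,d}$.

\smallskip
\emph{Step 1: the embeddings.} An injection $M_{x,y}\to B$ is the same as a vector $g$ in this space which generates a submodule of length $y-x$. This condition says that the maximal elements of the support of $g$ form an $(x,y)$-chain. Fix such a chain, and let
\[
I=\bigsqcup_{i=1}^k\{(c,d)\mid c\le a_i,\ b_{i+1}<d\le b_i\}
\]
be the order ideal of $\Omega$ that it generates. The number of vectors $g$ with this chain is
\[
q^{m_\mu(I)}\prod_{i=1}^k\big(1-t^{m_\mu(a_i,b_i)}\big).
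\]

\smallskip
\emph{Step 2: the cokernel.} If $(c,d)\le(a,b)$ in $\Omega$, then $e_j\mapsto e_j$ defines a homomorphism $M_{a,b}\to M_{c,d}$, where $e_j=0$ in the target for $j\ge d$. Let $B'=\bigoplus_iM_{a_i,b_i}$, with basis vectors $e^{(i)}_j$. Assign each point of the support of $g$ to one maximal point above it. Taking linear combinations of the maps just described, we obtain a map $B'\to B$ which sends $g_0=\sum_ie_x^{(i)}$ to $g$.

On each summand of $B'$, some component of this map is an isomorphism. These summands are pairwise nonisomorphic, so the map is a split injection.

To compute $B'/\langle g_0\rangle$, put $f^{(i)}_j=e^{(1)}_j+\dots+e^{(i)}_j$ for $j\ge a_i$, and put $f^{(0)}_j=0$. The quotient is presented by the generators $f^{(i)}_{a_i}$ and the relations
\[
f^{(k)}_x=0,\qquad f^{(i)}_{b_i}=f^{(i-1)}_{b_i}\quad(1\le i\le k).
\]
By descending induction on $i$, these relations are equivalent to $f^{(i)}_{b_{i+1}}=0$ for $1\le i\le k$. So the quotient is $\bigoplus_iM_{a_i,b_{i+1}}$, and $N:=\coker g\cong M(\nu)$.

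\smallskip
\emph{Step 3: the power of $v$.} By \eqref{eq:D}, the coefficient of $u_\nu$ is $v^e\prod_i(1-t^{m_\mu(a_i,b_i)})$, where
\[
e=2m_\mu(I)+\dim_{y-1}N-m_\mu(\Omega)+\en N-\en B .
\]
For $a\le b$ we have
\[
\hom(M_{a,b},B)=m_\mu\{(c,d)\mid c\le a<d\le b\},\qquad \hom(N,M_{a,b})=m_\nu\{(c,d)\mid a\le c<b\le d\}.
\]
Apply these formulas to the summands in which $B$ and $N$ differ. With $a_0=-\infty$ and $a_{k+1}=x$, we obtain
\[
\en B-\hom(N,B)=m_\mu(I),\qquad \hom(N,B)-\en N=\dim_{y-1}N-m_\nu(J),
\]
where $J=\bigsqcup_{i=1}^{k+1}\{(c,d)\mid a_{i-1}\le c<a_i,\ d\ge b_i\}$. Hence
\[
e=m_\mu(I)+m_\nu(J)-m_\mu(\Omega).
\]

The path is the common boundary of $I$ and $J$. More precisely, for $r\ge1$,
\[
(c,c+r)\in I\iff x-r<c\le p_r,\qquad (c,c+r)\in J\iff p_r\le c<x .
\]
Both $(a_i,b_i)$ and $(a_i,b_{i+1})$ lie on the path. So each has exactly $\lceil(x-a_i)/n\rceil$ translates in $J$, and therefore $m_\nu(J)=m_\mu(J)$. Finally, $(c,c+r)\in\Omega$ if and only if $x-r<c\le x$. The pairs of length $r$ thus contribute $m_\mu(p_r,p_r+r)-m_\mu(x,x+r)$ to $e$, in agreement with \eqref{eq:phi}.
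\end{proof}

\subsection{The down-up rule}

\begin{theorem}\label{thm:Pieri}
For $a<b$ and every multisegment $\mu$, we have
\[
\hs_{a,b}*u_\mu=\sum_{c=a}^{b}\ \sum_{\nu,\lambda}K_{a,c}\;\varphi^{a,c}_{\mu/\nu}\;\psi^{c,b}_{\lambda/\nu}\;u_\lambda .
\]
\end{theorem}

\begin{proof}
Note that $\wt_{-b}M(\nu^\vee)=-\wt_bM(\nu)$. Using $\omega$, Lemma~\ref{lem:D} and Proposition~\ref{prop:skew} in turn, we get
\[
\{u_{c,b}\cdot u_\nu,u_\lambda\}=\{u_{\nu^\vee}\cdot u_{-b,-c},u_{\lambda^\vee}\}=v^{-\wt_bM(\nu)}\,\beta_\nu\,\varphi^{-b,-c}_{\lambda^\vee/\nu^\vee}.
\]
Hence $T_{c,b}u_\nu=\sum_\lambda\psi^{c,b}_{\lambda/\nu}u_\lambda$. Substitute this formula and Proposition~\ref{prop:skew} into Lemma~\ref{lem:down}.
\end{proof}

\begin{remark}\label{rem:generic}
The coefficients in Proposition~\ref{prop:Giambelli} and Theorem~\ref{thm:Pieri} are Laurent polynomials in $v$ over $\Z[K_1,\dots,K_n]$ which do not depend on the field. The same is therefore true of all structure constants of $\iH$ in the basis $\{u_\lambda\}$. This defines a generic $\imath$Hall algebra over $\Z[v^{\pm1}][K_1,\dots,K_n]$, with $v$ an indeterminate.

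Theorems~\ref{thmA} and \ref{thmB} hold for this algebra. Indeed, each identity involved holds for infinitely many values of $v$, and the proofs in Section~\ref{sec:Y} divide only by powers of $v$. The dimension count is replaced by the fact that a surjection from a module with $d$ generators onto a free module of rank $d$ is bijective.
\end{remark}

\section{The center and $\imath$Hall-Littlewood functions}\label{sec:center}

In this section we assume $n\ge2$ and prove Theorem~\ref{thmC}.

\subsection{The center of the Hall algebra}

Let $\cC\subset\cH$ be the subalgebra generated by the simple modules. Put
\begin{equation}\label{eq:cr}
c_r=(-1)^rq^{-nr}\sum_{[B]}(-1)^{\en B}[B],\qquad c(z)=\sum_{r\ge0}c_rz^r .
\end{equation}
The first sum is over the modules of dimension vector $r\delta$ with multiplicity-free socle. Let $\cZ\subset\cH$ be the subalgebra generated by the $c_r$.

\begin{proposition}[{\cite{Sch00}, \cite{Hu05}, \cite[Theorem 17]{Hu10}; see also \cite[\S3.5]{Sch06}}]\label{prop:SH}
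The elements $c_r$ with $r\ge1$ are central in $\cH$ and algebraically independent. Multiplication $\cC\otimes\cZ\to\cH$ is bijective. Moreover,
\[
\Delta c(z)=c(z)\otimes c(z),\qquad \{c_r,c_r\}=t^{nr}(1-t^n)\quad(r\ge1).
\]
\end{proposition}

The last formula is Hubery's identification of the form on $\cZ$ with the HL form of parameter $t^n$. The factor $t^{nr}$ comes from our normalization of the form. The next lemma is also known for generic $v$ \cite{Hu10}. We include a short proof for $v=\sqrt q$.

\begin{lemma}\label{lem:center}
The center of $\cH$ is $\cZ$.
\end{lemma}

\begin{proof}
Let $f$ be central and homogeneous of degree $d$. Fix $b$, and choose $a$ with $b-a>d$. By Lemma~\ref{lem:up},
\[
v^{\wt_a}(u_{a,b}\cdot f)=\sum_{c\ge b}A_{a,c}D_{b,c}f .
\]
The modules in the term indexed by $c$ have $M_{a,c}$ as their unique longest indecomposable summand. Dually, the longest summand of every module in $f\cdot u_{a,b}$ has the form $M_{a',b}$. Since $n\ge2$, such a summand is not isomorphic to $M_{a,b+1}$. Hence $D_{b,b+1}f=0$ for all $b$.

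By Lemma~\ref{lem:D}, every central element is therefore orthogonal to $\sum_b\cH\cdot u_{b,b+1}=\cZ\cdot\cC_+$, where $\cC_+$ is the part of $\cC$ of positive degree. Now $\cH=\cZ\oplus\cZ\cdot\cC_+$, the summand $\cZ$ is central, and the form is positive definite. The lemma follows.
\end{proof}

\subsection{The center of the $\imath$Hall algebra}

Recall that $\iC$ is the $\cT$-subalgebra of $\iH$ generated by the simple modules. Once the $K_i$ are inverted, it is the universal $\imath$quantum group of split affine $\mathfrak{sl}_n$ at $v=\sqrt q$ \cite[Theorem 9.6]{LW20}.

\begin{theorem}\label{thm:center}
The following hold in $\iH$.
\begin{enumerate}
\item The $c_r$ are central, and $h_r\mapsto c_r$ defines an algebra isomorphism
\[
\iC\otimes\Q(v)[h_1,h_2,\dots]\longrightarrow\iH .
\]
\item The center of $\iH$ is $\cT\otimes\cZ$, which is the polynomial $\cT$-algebra on the $c_r$.
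\item For every partition $\lambda$, the isomorphism in (1) sends $V^\imath_\lambda(t^n,t^nK_\delta)$ to $Q_\lambda(c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A homomorphism $A\to B$ is an isomorphism from a quotient of $A$ to a submodule of $B$. So for $f,h\in\cH$, formula \eqref{eq:star} can be written as
\begin{equation}\label{eq:star2}
f*h=\sum v^{-(\alpha,\gamma)-\langle\alpha,\alpha\rangle}K_\alpha\,\{f_{(1)},h_{(2)}\}\;f_{(2)}\cdot h_{(1)} .
\end{equation}
Here $\alpha$ and $\gamma$ are the dimension vectors of $f_{(1)}$ and $f_{(2)}\cdot h_{(1)}$, and $K_\alpha=\prod_iK_i^{\alpha_i}$.

Both $\cC$ and $\cZ$ are subcoalgebras of $\cH$. By \eqref{eq:star2}, $\cT\otimes\cC$ and $\cT\otimes\cZ$ are closed under $*$. The two products agree modulo the $K_i$. By the graded Nakayama lemma, $\iC=\cT\otimes\cC$, and the $c_r$ generate $\cT\otimes\cZ$ as a $\cT$-algebra under $*$.

(1) The power of $v$ in \eqref{eq:star2} is trivial when $\alpha\in\N\delta$. Hence
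\[
c(z)*h=c(z)\cdot\tau_z(h),\qquad h*c(z)=\tau'_z(h)\cdot c(z),
\]
where
\[
\tau_z(h)=\sum\{c(K_\delta z),h_{(2)}\}\,h_{(1)},\qquad \tau'_z(h)=\sum\{h_{(1)},c(K_\delta z)\}\,h_{(2)} .
\]
Since $c(z)$ is group-like and $(\delta,\cdot)=0$, formula \eqref{eq:Green} shows that $\tau_z$ and $\tau'_z$ are multiplicative for the Hall product. Both fix the simple modules, because $n\ge2$. They agree on $\cZ$, because $\cZ$ is cocommutative. Hence $\tau_z=\tau'_z$, and the $c_r$ are central in $\iH$.

The map in (1) is therefore an algebra homomorphism. It is a graded map of free $\cT$-modules, and it is bijective modulo the $K_i$ by Proposition~\ref{prop:SH}. So it is bijective.

(2) By (1), $\cT\otimes\cZ$ is central and is a polynomial $\cT$-algebra on the $c_r$. Suppose that $f=\sum_\alpha K_\alpha f_\alpha$, with $f_\alpha\in\cH$, is central and does not lie in $\cT\otimes\cZ$. After subtracting the terms with $f_\alpha\in\cZ$, we may assume that no nonzero $f_\alpha$ lies in $\cZ$. Choose $\alpha$ minimal with $f_\alpha\ne0$. For $h\in\cH$, the coefficient of $K_\alpha$ in $f*h-h*f$ is $f_\alpha\cdot h-h\cdot f_\alpha$. So $f_\alpha$ is central in $\cH$, which contradicts Lemma~\ref{lem:center}.

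(3) Put $\theta=t^nK_\delta$. By Proposition~\ref{prop:SH},
\[
\tau_{z_i}\big(c(z_j)\big)=\Big(1+(1-t^n)\sum_{r\ge1}(\theta z_iz_j)^r\Big)c(z_j)=\frac{1-t^n\theta z_iz_j}{1-\theta z_iz_j}\,c(z_j).
\]
By induction on $\ell$, it follows that
\[
\prod_{i<j}\frac{1-\theta z_iz_j}{1-t^n\theta z_iz_j}\;c(z_1)*\dots*c(z_\ell)=c(z_1)\cdot c(z_2)\cdots c(z_\ell).
\]
Multiply both sides by $\prod_{i<j}(1-z_j/z_i)/(1-t^nz_j/z_i)$, and take the coefficient of $z^\lambda$. By \eqref{eq:iHL}, the left side gives the image of $V^\imath_\lambda(t^n,\theta)$, and the right side gives $Q_\lambda(c)$.
\end{proof}

\end{document}
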